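\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Product-one sequences over finite subsets]{On the arithmetic of product-one sequences over finite subsets of infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a subset $G_0$ of a group $G$, let $\mathcal B(G_0)$ be the monoid of finite unordered sequences over $G_0$ whose terms multiply to the identity in some order. We show that $\mathcal B(G_0)$ is finitely generated for all finite $G_0$ if and only if the commutator subgroup $G'$ is torsion. For a class of finitely generated groups that includes all linear ones in characteristic zero, we determine when the two main finiteness theorems of factorization theory hold over all finite subsets. The Structure Theorem for Sets of Lengths holds precisely when $G'$ is finite. The catenary degree is finite precisely when some subgroup of index at most two has finite commutator subgroup. Finally, we exhibit ten unitriangular integer matrices over which every finite nonempty set of integers greater than one is a set of lengths.
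\end{abstract}

\maketitle

\section{Introduction} \label{1}

Consider a subset $G_0$ of a group $G$. A sequence over $G_0$ is a finite multiset of elements of $G_0$, and it is a product-one sequence if its terms multiply to $1_G$ in at least one order. Under concatenation, the product-one sequences form a commutative monoid $\mathcal B(G_0)$.

For abelian $G$, this monoid governs the arithmetic of Krull monoids with class group $G$ whose prime divisors lie in the classes from $G_0$. The theory rests on the fact that $\mathcal B(G_0)$ is finitely generated whenever $G_0$ is finite. It follows that the catenary degree is finite and that sets of lengths are almost arithmetical multiprogressions with uniform bounds. The latter statement is the Structure Theorem for Sets of Lengths (\cite{GHK}). In contrast, Kainrath \cite{Ka} proved that every finite nonempty subset of $\N_{\ge 2}$ is a set of lengths when $G_0=G$ is an infinite abelian group. Monoids over finite non-abelian groups are again finitely generated, and their arithmetic has been studied in detail (\cite{CDG, Oh20, GGOZ, Oh26}; see \cite{OY} for a recent generalization).

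Fadinger and Zhong \cite{FZ} began the study of finite subsets of arbitrary groups. They proved finite generation for finite sets of torsion elements and showed that it fails in the infinite dihedral group. For finite subsets of this group they nevertheless obtained a finite catenary degree and a structure theorem for unions of sets of lengths. Their work raises the question for which groups the finiteness theorems of the abelian theory remain true. For the Structure Theorem for Sets of Lengths, it leaves even the infinite dihedral group undecided.

We answer this question for all finitely generated linear groups in characteristic zero, among others. In Section \ref{3}, we characterize finite generation in arbitrary groups (Theorems \ref{3.2} and \ref{3.3}). Section \ref{4} contains the main result (Theorem \ref{4.1}), which divides the groups under consideration into three classes.
\begin{itemize}
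\item If $G'$ is finite, then $\mathcal B(G_0)$ is finitely generated for every finite $G_0$.
\item If $G'$ is infinite but some subgroup of index two has finite commutator subgroup, then the catenary degree is always finite, but the Structure Theorem fails for some finite $G_0$. The infinite dihedral group is in this class.
\item Otherwise, some subset with at most eight elements has an infinite set of distances, and both finiteness theorems fail.
\end{itemize}
In Section \ref{5}, we give a substitute for the Structure Theorem in virtually abelian and virtually free groups (Theorem \ref{5.1}). Then we show that no substitute exists for nilpotent groups, because the conclusion of Kainrath's theorem holds over a fixed set of ten unitriangular matrices (Theorem \ref{5.2}). Our classification does not extend to all groups, and Remark \ref{4.8} describes its limits.

\section{Preliminaries} \label{2}

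We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Intervals $[a,b]$ consist of integers.

\smallskip
\noindent
\textbf{Monoids.} Monoids are commutative and cancellative, and we use the terminology of \cite{GHK}. Let $H$ be a reduced atomic monoid with set of atoms $\mathcal A(H)$. The \textit{set of lengths} $\mathsf L(a)$ of $a\in H$ consists of the lengths of all factorizations of $a$ into atoms, and $\mathcal L(H)=\{\mathsf L(a)\colon a\in H\}$. The \textit{set of distances} $\Delta(H)$ consists of the differences of consecutive elements of sets of lengths. The \textit{elasticity} $\rho(H)$ is the supremum of $\sup \mathsf L(a)/\min \mathsf L(a)$ over all $a\ne 1$.

The distance of two factorizations is the larger of the two lengths that remain after cancelling common atoms. The \textit{catenary degree} $\mathsf c(H)$ is the least $K\in\N_0\cup\{\infty\}$ such that any two factorizations of an element are joined by a \textit{$K$-chain}, that is, by a chain of its factorizations with consecutive distances at most $K$. We have $\sup\Delta(H)\le \mathsf c(H)$. By $\omega(H)$ we denote the least $K$ such that an atom dividing a product always divides a subproduct of at most $K$ factors. The monoid $H$ is \textit{tame} if and only if $\omega(H)<\infty$ (see \cite[Section 4]{FZ}).

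A finite set $L\subseteq\Z$ is an \textit{almost arithmetical multiprogression} (AAMP) with difference $d$ and bound $M$ if
\[
L=y+(L'\cup L^*\cup L'')\subseteq y+\mathcal D+d\Z ,
\]
where $y\in\Z$, $\{0,d\}\subseteq\mathcal D\subseteq[0,d]$, $0\in L^*=(\mathcal D+d\Z)\cap[0,\max L^*]$, $L'\subseteq[-M,-1]$, and $L''\subseteq\max L^*+[1,M]$. Then the distances of $L$ are at most $\max\{d,M\}$, and
\begin{equation}\label{aamp}
[\min L+M,\ \max L-M]\subseteq L \quad\text{if $L$ contains $d$ consecutive integers.}
\end{equation}
We say that $H$ satisfies the \textit{Structure Theorem} if there is $M\in\N$ such that every $L\in\mathcal L(H)$ is an AAMP with difference at most $M$ and bound $M$. This forces $\Delta(H)$ to be finite. A reduced finitely generated monoid is tame, has finite elasticity and finite catenary degree, and satisfies the Structure Theorem (\cite[Theorems 3.1.4 and 4.4.11]{GHK}).

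Dickson's Lemma says that a subset of $\N_0^s$ has only finitely many minimal elements. We need two standard consequences. The second is a monoid version of the Artin--Rees Lemma.

\begin{lemma}\label{2.1}
Let $D$ be a finitely generated submonoid of a monoid $F$.
\begin{enumerate}
\item If $E\subseteq F$ is finite and $J\subseteq ED$ satisfies $JD\subseteq J$, then $J=E'D$ for a finite set $E'\subseteq J$.
\item For all $c,h\in D$ there is $k\in\N$ such that, for all $p\in D$, $h^k\mid_D cp$ implies $h\mid_D p$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $d_1,\ldots,d_s$ generate $D$. For each $e\in E$, apply Dickson's Lemma to the set of all $(n_1,\ldots,n_s)$ with $ed_1^{n_1}\cdots d_s^{n_s}\in J$.

2. The monoid $R=\{(x,i)\in D\times\N_0\colon h^i\mid_D x\}$ is generated by $D\times\{0\}$ and $(h,1)$. By 1., the set $J=\{(x,i)\in R\colon c\mid_D x\}$ equals $E'R$ for a finite $E'\subseteq J$. Let $k$ exceed all second coordinates occurring in $E'$. If $h^k\mid_D cp$, then $(cp,k)=(x,i)(x',k-i)$ with $(x,i)\in E'$ and $(x',k-i)\in R$. Hence $h$ divides $x'$, and $x'$ divides $p=(x/c)x'$.
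\end{proof}

\smallskip
\noindent
\textbf{Monoids of product-one sequences.} We follow the notation of \cite{FZ}. Let $G$ be a group and $G_0\subseteq G$. Sequences are elements of the free abelian monoid $\mathcal F(G_0)$, whose products and powers are written $S\bdot T$ and $S^{[n]}$. For a sequence $S$, we denote by $|S|$ its length, by $\supp(S)$ its support, by $\mathsf v_g(S)$ the multiplicity of $g$, and by $\pi(S)$ the set of products of all orderings of $S$. We put
\begin{align*}
\mathcal B(G_0)&=\{S\in\mathcal F(G_0)\colon 1_G\in\pi(S)\},\\
\mathcal B(G_0)^*&=\{S\in\mathcal F(G_0)\colon \pi(S)\subseteq\langle G_0\rangle'\}.
\end{align*}
The second monoid contains the first. It is the kernel of a homomorphism from $\mathcal F(G_0)$ to an abelian group, so for finite $G_0$ it is finitely generated by Dickson's Lemma. The \textit{Davenport constant} $\mathsf D(G_0)$ is the supremum of the lengths of the atoms of $\mathcal B(G_0)$. We abbreviate $\mathsf c(\mathcal B(G_0))$ to $\mathsf c(G_0)$, and likewise for the other invariants.

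The set $G_0$ is \textit{condensed} if each of its elements occurs in some sequence from $\mathcal B(G_0)$. Discarding the other elements does not change $\mathcal B(G_0)$. If $G_0$ is condensed, then by \cite[Proposition 3.3.2]{FZ}
\begin{equation}\label{quot}
\text{for every $S\in\mathcal B(G_0)^*$ there is $T\in\mathcal B(G_0)$ with $S\bdot T\in\mathcal B(G_0)$.}
\end{equation}
We often use that a cyclic shift of an ordering with product $1_G$ again has product $1_G$. The next argument is taken from the proof of \cite[Proposition 3.10]{FZ}.

\begin{lemma}\label{2.2}
If $A,B\in\mathcal B(G_0)$ and $\supp(A)\subseteq\supp(B)$, then $A$ divides $B^{[|A|]}$ in $\mathcal B(G_0)$.
\end{lemma}

\begin{proof}
Write $A=g_1\bdot\ldots\bdot g_\ell$ with $g_1\cdots g_\ell=1_G$. By cyclic shifts, $g_i^{-1}\in\pi(B\bdot g_i^{[-1]})$ for all $i$. Thus $1_G=g_\ell^{-1}\cdots g_1^{-1}\in\pi(B^{[\ell]}\bdot A^{[-1]})$.
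\end{proof}

\section{Algebraic properties of $\mathcal B(G_0)$} \label{3}

In this section $G$ is an arbitrary group. Theorem \ref{3.2} extends \cite[Theorem 5.1.3]{FZ}, where the equivalence of (a)--(d) is proved for the infinite dihedral group. Theorem \ref{3.3} contains the known results for abelian groups and for torsion groups (\cite[Theorem 3.11]{FZ}) and supplies a converse.

\begin{lemma}\label{3.1}
Let $G_0\subseteq G$ be finite and $n\in\N$. Then $\mathcal M_n=\{S^{[n]}\colon S\in\mathcal B(G_0)^*\}$ is a finitely generated monoid. Every $J\subseteq\mathcal B(G_0)^*$ with $J\bdot\mathcal M_n\subseteq J$ has the form $J=E\bdot \mathcal M_n$ for a finite set $E\subseteq J$.
\end{lemma}

\begin{proof}
Let $T_1,\ldots,T_s$ generate $\mathcal B(G_0)^*$. Then the $T_i^{[n]}$ generate $\mathcal M_n$, and $\mathcal B(G_0)^*$ is the union of the sets $T_1^{[e_1]}\bdot\ldots\bdot T_s^{[e_s]}\bdot\mathcal M_n$ with $e_i\in[0,n-1]$. Now apply Lemma \ref{2.1}.1.
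\end{proof}

\begin{theorem}\label{3.2}
For a finite condensed subset $G_0\subseteq G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal B(G_0)$ is finitely generated.
\item[(b)] $\mathcal B(G_0)$ is tame.
\item[(c)] $\omega(G_0)<\infty$.
\item[(d)] $\mathsf D(G_0)<\infty$.
\item[(e)] For every $S\in\mathcal B(G_0)^*$ there is $n\in\N$ with $S^{[n]}\in\mathcal B(G_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (d) $\Rightarrow$ (a) is clear, and (a) $\Rightarrow$ (b) $\Rightarrow$ (c) was recalled in Section \ref{2}.

(c) $\Rightarrow$ (d) Fix $B\in\mathcal B(G_0)$ with $\supp(B)=G_0$. By Lemma \ref{2.2}, every atom $U$ divides a power of $B$. Hence it divides $B^{[\omega(G_0)]}$, and $|U|\le\omega(G_0)|B|$.

(e) $\Rightarrow$ (a) Since $\mathcal B(G_0)^*$ is finitely generated, $\mathcal M_n\subseteq\mathcal B(G_0)$ for some $n$. Apply Lemma \ref{3.1} with $J=\mathcal B(G_0)$.

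(a) $\Rightarrow$ (e) We regard sequences as vectors in $\R^{G_0}$ and write them additively. The cone $C$ generated by $\mathcal B(G_0)$ is a rational polyhedral cone, and every rational point of $C$ has a positive integer multiple in $\mathcal B(G_0)$. Let $S\in\mathcal B(G_0)^*$ and choose $T$ as in \eqref{quot}. The set $\Lambda=\{t\in\R_{\ge0}\colon T+tS\in C\}$ contains $1$.

Assume that $\Lambda$ is bounded. Then it has a rational maximum $t\ge 1$, and $B=m(T+tS)\in\mathcal B(G_0)$ for some $m\in\N$. Since $\supp(T)\subseteq\supp(B)$, Lemma \ref{2.2} gives $k\ge2$ with
\[
(km-1)T+kmtS=kB-T\in\mathcal B(G_0).
\]
Thus $tkm/(km-1)\in\Lambda$, a contradiction. So $\Lambda$ is unbounded, and $S=\lim_{t\to\infty}(T+tS)/t$ lies in the closed set $C$. This proves (e).
\end{proof}

\begin{theorem}\label{3.3}
For a group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G'$ is a torsion group.
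\item[(b)] $\mathcal B(G_0)$ is finitely generated for all finite $G_0\subseteq G$.
\item[(c)] $\rho(G_0)<\infty$ for all finite $G_0\subseteq G$.
\item[(d)] $\mathsf D(G_0)<\infty$ for all finite $G_0\subseteq G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) We may suppose that $G_0$ is condensed. If $S\in\mathcal B(G_0)^*$ and $g\in\pi(S)$ has order $n$, then $S^{[n]}\in\mathcal B(G_0)$. So Theorem \ref{3.2} applies.

(b) $\Rightarrow$ (c) was recalled in Section \ref{2}.

(c) $\Rightarrow$ (d) Let $U=g_1\bdot\ldots\bdot g_\ell$ be an atom with $\ell\ge2$. Then $V=g_1^{-1}\bdot\ldots\bdot g_\ell^{-1}$ is an atom and $\{2,\ell\}\subseteq\mathsf L(U\bdot V)$. Hence $\ell\le2\rho(G_0\cup G_0^{-1})$.

(d) $\Rightarrow$ (a) Let $g\in G'$. Choose a finite set $G_0=G_0^{-1}$ with $g\in G_0\cap\langle G_0\rangle'$. Then $G_0$ is condensed, and the one-term sequence $g$ lies in $\mathcal B(G_0)^*$. By Theorem \ref{3.2}, $g^n=1_G$ for some $n\in\N$.
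\end{proof}

\begin{remark}\label{3.4}
Let $G$ be free on $a,b$, let $c=aba^{-1}b^{-1}$, and let $G_0=\{a^{\pm1},b^{\pm1},c\}$. By Theorem \ref{3.2}, $\mathcal B(G_0)$ is not finitely generated. So the list of three atoms in Example 3.5 of the arXiv version of \cite{FZ} is incomplete. Indeed, $cbcb\,ab^{-1}b^{-1}a^{-1}=1_G$, and the corresponding sequence is not a product of the atoms listed there.
\end{remark}

\section{Arithmetic properties of $\mathcal B(G_0)$} \label{4}

We now state the main result. Its hypothesis holds for every finitely generated linear group over a field of characteristic zero. Indeed, such a group is virtually torsion-free by Selberg \cite{Se}, and it is virtually solvable or contains a non-abelian free subgroup by Tits \cite{Ti}. The hypothesis also holds for hyperbolic groups and for finitely generated torsion-free solvable groups.

\begin{theorem}\label{4.1}
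Let $G$ be a finitely generated group that has a non-abelian free subgroup or a torsion-free solvable subgroup of finite index.
\begin{enumerate}
\item The following are equivalent.
  \begin{enumerate}
  \item $G'$ is finite.
  \item $\mathcal B(G_0)$ is finitely generated for all finite $G_0\subseteq G$.
  \item $\mathcal B(G_0)$ satisfies the Structure Theorem for all finite $G_0\subseteq G$.
  \end{enumerate}
\item The following are equivalent.
  \begin{enumerate}
  \item $G$ has a subgroup $N$ of index at most two such that $N'$ is finite.
  \item $\mathsf c(G_0)<\infty$ for all finite $G_0\subseteq G$.
  \item $\Delta(G_0)$ is finite for all finite $G_0\subseteq G$.
  \item $\Delta(G_0)$ is finite for all $G_0\subseteq G$ with $|G_0|\le 8$.
  \end{enumerate}
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We begin with the catenary degree. As in the dihedral case \cite[Theorem 5.1.5]{FZ}, we compare $\mathcal B(G_0)$ with a finitely generated overmonoid. We carry out the comparison for abstract monoids.

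\begin{proposition}\label{4.2}
Let $D$ be a reduced finitely generated monoid and $\nu\colon D\to(\N_0,+)$ a homomorphism. Put $D_0=\nu^{-1}(0)$ and $I=D\setminus D_0$, and let $H_0\subseteq D_0$ be a finitely generated submonoid. Then the monoid $H=H_0\cup I$ has finite catenary degree.
\end{proposition}

\begin{proof}
We may suppose that $I\neq\emptyset$. Every element of $D$ has only finitely many divisors, so $H$ is atomic with finite sets of lengths. Put $\mathcal U=\mathcal A(D)\cap I$ and $\mathcal Z=\mathcal A(H_0)$. Both are finite sets of atoms of $H$, and $\mathcal Z=\mathcal A(H)\setminus I$. An atom of $H$ is not a product of two elements of $I$. Hence every atom of $H$ lying in $I$ has the form $up$ with $u\in\mathcal U$ and $p\in D_0$. We set
\[
r=(\mathsf c(D)+2)\max\nu(\mathcal U).
\]

By Dickson's Lemma there is $t\in\N$ with the following property: if $h\in\mathcal Z$ divides, in $D$, a product of elements of the finite set $\mathcal A(D_0)\cup\mathcal Z$, then it divides a subproduct of at most $t$ factors. Let $Q\subseteq D_0$ be the finite set of all divisors of products of at most $t$ elements of $\mathcal A(D_0)\cup\mathcal Z$. By Lemma \ref{2.1}.2 there is $k\in\N$ such that
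\begin{equation}\label{AR}
h^k\mid_D u_1\cdots u_j\,qp\quad\text{implies}\quad h\mid_D p
\end{equation}
for all $h\in\mathcal Z$, $j\le r$, $u_1,\ldots,u_j\in\mathcal U$, $q\in Q$, and $p\in D$. Put $\lambda=r+k|\mathcal Z|$. If $b\in H$ and $\nu(b)\le r$, then every factorization of $b$ of length greater than $\lambda$ contains some $h\in\mathcal Z$ at least $k$ times.

\medskip
\noindent\textbf{Claim A.} \textit{Let $up$ be an atom of $H$, where $u\in\mathcal U$ and $p\in D_0$. If $p'\mid_D p$ and $q\in Q$, then $\max\mathsf L_H(uqp')\le\lambda$.}

\begin{proof}[Proof of Claim A]
Otherwise $h^k\mid_D uqp'$ for some $h\in\mathcal Z$. By \eqref{AR}, $h$ divides $p'$ and hence $p$. Then $up=h\cdot u(p/h)$ with $u(p/h)\in I$, so $up$ is not an atom.
\end{proof}

Let $K=\max\{\mathsf c(H_0),\,r+t,\,1+r\lambda\}$. We prove by induction on $\max\mathsf L_H(a)$ that any two factorizations of $a\in H$ are joined by a $K$-chain. By the induction hypothesis, this holds for any two factorizations of $a$ with a common atom. If $\nu(a)=0$, then all factorizations of $a$ take place in $H_0$, and we are done. Two cases remain.

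\medskip
\noindent\textbf{Case 1:} $\nu(a)>r$.

Every factorization of $a$, in $H$ or in $D$, has more than $\mathsf c(D)+2$ factors from $I$. Let $z$ be a factorization in $H$, and let $w_1=up$, $w_2$, $w_3$ be three of its factors from $I$. Replace $w_1w_2$ by $u$ and a factorization of $pw_2\in I$. The new factorization shares $w_3$ with $z$. So it suffices to join any two factorizations that contain an element of $\mathcal U$.

If $u\in\mathcal U$ divides $a$ in $D$, then $a/u\in I$. Thus the factorizations of $a$ in $H$ containing $u$ form a nonempty set $Z_u$, any two members of which are joined. If $u\ne u'$ in $\mathcal U$ occur in a common factorization of $a$ in $D$, then $a/(uu')\in I$, whence $Z_u\cap Z_{u'}\neq\emptyset$. Finally, any two factorizations of $a$ in $D$ are joined by a $\mathsf c(D)$-chain, and consecutive members of this chain share an element of $\mathcal U$. Hence all the sets $Z_u$ are joined to one another.

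\medskip
\noindent\textbf{Case 2:} $1\le\nu(a)\le r$.

Let $z,z'$ be factorizations of $a$ in $H$. If both have length at most $\lambda$, then their distance is at most $K$. So we may suppose that $z$ contains some $h\in\mathcal Z$ at least $k$ times. Write
\[
z'=(u_1p_1)\cdots(u_jp_j)\,h_1\cdots h_\ell
\]
with $1\le j\le r$, $u_i\in\mathcal U$, $p_i\in D_0$, and $h_i\in\mathcal Z$. By \eqref{AR}, $h\mid_D p_1\cdots p_jh_1\cdots h_\ell$. Factor the $p_i$ into atoms of $D_0$ and use the choice of $t$. After renumbering the $h_i$, we obtain $q_1\cdots q_jh_1\cdots h_s=hq$ with $q_i\mid_D p_i$, $s\le t$, and $q\in Q$. Therefore
\[
(u_1p_1)\cdots(u_jp_j)\,h_1\cdots h_s=h\cdot\Big(u_1q\frac{p_1}{q_1}\Big)\prod_{i=2}^j\Big(u_i\frac{p_i}{q_i}\Big).
\]
By Claim A, the right side refines to a factorization of length at most $1+r\lambda$. Thus $z'$ has distance at most $K$ from a factorization containing $h$, and that factorization has an atom in common with $z$.
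\end{proof}

\begin{lemma}\label{4.3}
Let $G$ be a finitely generated group and $N\subseteq G$ a subgroup of index two with $N'$ finite. Then $G$ is virtually abelian, and there is $m\in\N$ such that $ys^my^{-1}=s^{-m}$ for all $s\in G'$ and $y\in G\setminus N$.
\end{lemma}

\begin{proof}
The group $N$ is finitely generated and has finite conjugacy classes. So its center $Z$ has finite index $m$ in $N$. The transfer $N\to Z$ is the map $s\mapsto s^m$ (\cite[10.1.3]{Ro}), and the transfer $G\to N/N'$ sends $s\in N$ to $sysy^{-1}N'$. Composing them gives a homomorphism $G\to Z$ that sends $s\in N$ to $s^mys^my^{-1}$. It is trivial on $G'\subseteq N$.
\end{proof}

\begin{proposition}\label{4.4}
Let $G$ and $N$ be as in Lemma \ref{4.3}. Then $\mathsf c(G_0)<\infty$ for all finite $G_0\subseteq G$.
\end{proposition}

\begin{proof}
Let $\nu(S)$ be the number of terms of $S$ outside $N$. Put $H_0=\mathcal B(G_0\cap N)$ and $I=\{B\in\mathcal B(G_0)\colon\nu(B)>0\}$, so that $\mathcal B(G_0)=H_0\cup I$. By Theorem \ref{3.3}, $H_0$ is finitely generated. Let $m$ be as in Lemma \ref{4.3} and let $S\in\mathcal B(G_0)^*$.

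If $B\in I$, then $B$ has a term $y\notin N$, and $s^mys^m=y$ for $s\in\pi(S)$. Hence $B\bdot S^{[2m]}\in I$. If $S$ itself has a term $y\notin N$, let $s$ be the product of an ordering of $S$ that starts with $y$. Then $y^{-1}sy\in\pi(S)$ and $s^m(y^{-1}sy)^m=1_G$, whence $S^{[2m]}\in I$.

These two facts show that the monoid $D=\mathcal B(G_0)\bdot\mathcal M_{2m}$ satisfies $\{S\in D\colon\nu(S)>0\}=I$. By Lemma \ref{3.1}, $I=E\bdot\mathcal M_{2m}$ for a finite set $E$. So $D$ is generated by $H_0$, $E$, and $\mathcal M_{2m}$, and hence it is finitely generated. The assertion follows from Proposition \ref{4.2}.
\end{proof}

We turn to the negative results. The first one produces sets of lengths with no odd element in a long initial stretch and with a long interval further up.

\begin{proposition}\label{4.5}
Let $G$ be a group, let $s\in G$ have infinite order, and let $y\in G$ satisfy $ysy^{-1}=s^{-1}$. Then $\mathcal B(\{y^{\pm1},s^{\pm1},s^{\pm3}\})$ does not satisfy the Structure Theorem.
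\end{proposition}

\begin{proof}
Put $G_1=\{s^{\pm1},s^{\pm3}\}$ and $R=y\bdot y^{-1}$. We call $s,s^3$ positive and $s^{-1},s^{-3}$ negative. The atoms of $\mathcal B(G_1)$, which we call \textit{small}, are
\[
A_1=s\bdot s^{-1},\quad A_2=s^3\bdot s^{-3},\quad A_3=s^{[3]}\bdot s^{-3},\quad A_4=s^3\bdot(s^{-1})^{[3]}.
\]
Each has even length and an odd number of positive terms. For $n\ge14$, consider
\[
B_n=R^{[2]}\bdot(s\bdot s^{-1}\bdot s^3\bdot s^{-3})^{[2n]}.
\]
No odd power of $y$ lies in $\langle s\rangle$, and $y^2\in\langle s\rangle$ implies $y=y^{-1}$. So every product-one subsequence of $B_n$ has the form $R^{[i]}\bdot S$ with $i\in[0,2]$ and $S\in\mathcal F(G_1)$. If $i\ge1$, then such a sequence is product-one if and only if the exponents of the terms of $S$ can be given signs so that their sum is zero. Let $e(S)=\mathsf v_s(S)+\mathsf v_{s^{-1}}(S)$. Reducing modulo $2$ and $3$ for necessity, and using $3=1+1+1$ for sufficiency, we get for $i\ge1$
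\begin{equation}\label{bal}
R^{[i]}\bdot S\text{ is product-one}\iff |S|\text{ is even and }e(S)\ne1 .
\end{equation}
In particular, if $R^{[i]}\bdot S$ is an atom with $i\ge 1$ and $e(S)\ge5$, then no small atom is a subsequence of $S$.

The sequences $R\bdot(s\bdot s^3)^{[2n]}$ and $R\bdot(s^{-1}\bdot s^{-3})^{[2n]}$ are atoms, so $\min\mathsf L(B_n)=2$.

\medskip
\noindent\textbf{Claim A.} \textit{Every $\ell\in\mathsf L(B_n)$ with $\ell\le n/3$ is even.}

\begin{proof}[Proof of Claim A]
In a factorization of length $\ell$, the small atoms contain at most $n$ terms $s$, and at most two atoms are not small. So some atom $R^{[i]}\bdot S$ with $i\geq 1$ contains $s$ at least $n/2\ge5$ times. Neither $A_1$ nor $A_3$ is a subsequence of $S$, so $S$ has no negative term. By symmetry, another atom contains $R$ and has no positive term. Hence $4n-|S|$ positive terms lie in small atoms. This number is even by \eqref{bal}, so the number $\ell-2$ of small atoms is even.
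\end{proof}

\noindent\textbf{Claim B.} \textit{$[3n,4n-2]\subseteq\mathsf L(B_n)$.}

\begin{proof}[Proof of Claim B]
By \eqref{bal}, both bracketed factors in
\[
C=\big(R\bdot s^3\bdot s^{[2]}\bdot s^{-1}\big)\bdot\big(R\bdot(s^{-1})^{[4]}\big)=R^{[2]}\bdot A_4\bdot A_1^{[2]}
\]
are atoms, whence $\{2,5\}\subseteq\mathsf L(C)$. We have $B_n=C\bdot A_3\bdot A_1^{[2n-5]}\bdot A_2^{[2n-1]}$ and $A_1^{[3]}\bdot A_2=A_3\bdot A_4$. Thus $\mathsf L(B_n)$ contains $4n-3-2j$ and $4n-2j$ for all $j\in[0,\lfloor(2n-5)/3\rfloor]$. The claim follows because $\lfloor(2n-5)/3\rfloor\ge n/2$.
\end{proof}

Assume that every $\mathsf L(B_n)$ is an AAMP with difference at most $M$ and bound $M$. For large $n$, Claim B and \eqref{aamp} give $\{M+2,M+3\}\subseteq\mathsf L(B_n)$. This contradicts Claim A.
\end{proof}

For a subgroup $A\subseteq G$, we denote its normalizer by $N_G(A)$ and its centralizer by $C_G(A)$.

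\begin{proposition}\label{4.6}
Let $G$ be a group that contains a non-abelian free subgroup, or a torsion-free abelian subgroup $A$ with $|N_G(A)/C_G(A)|\ge3$. Then there is $G_0\subseteq G$ with $|G_0|\le8$ such that $\Delta(G_0)$ is infinite.
\end{proposition}

\begin{proof}
We write $A$ additively, embed it in $A\otimes\Q$, and put $g(x)=gxg^{-1}$ for $g\in N_G(A)$ and $x\in A$. For $x_i\in A$ and $g_i\in N_G(A)$, we have
\[
x_0g_1x_1\cdots g_kx_k=\big(x_0+g_1(x_1)+\dots+(g_1\cdots g_k)(x_k)\big)\,g_1\cdots g_k .
\]
If this product is $1_G$, then $g_1\cdots g_k$ acts trivially on $A$. Some of the elements named below may coincide in $G$. We then still distinguish the terms of a sequence by their names.

\medskip
\noindent\textbf{Case 1:} There is $a\in N_G(A)$ with $a^2\notin C_G(A)$.

Choose $x\in A$ with $a^2(x)\ne x$ and put $y=x-a(x)$. Then $y+a(y)=x-a^2(x)\ne0$, so $y\neq 0$. We may suppose that
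\begin{equation}\label{eig}
a(y)\ne\lambda y\quad\text{for all rational }\lambda<1 .
\end{equation}
Indeed, if $a(y)=\lambda y$ with $\lambda<1$, then $\lambda\notin\{0,-1\}$. So one of $a^{2},a^{-2}$ multiplies $y$ by a number greater than $1$. We take this element as the new $a$, and $y$ as the new $x$.

Let $G_0=\{a,a^{-1},x,-x,y\}$ and $n\ge 2$. Since $a(nx)-nx+ny=0$, the sequence
\[
W_n=a\bdot a^{-1}\bdot\big(x\bdot(-x)\bdot y\big)^{[n]}
\]
is product-one. Consider a factorization of $B_n=W_n^{[2]}$, and let $Z$ be the product of its atoms that lie in $\mathcal F(A)$. Since $a$ and $a^2$ act non-trivially, every atom contains $a$ and $a^{-1}$ equally often. So there are either two further atoms or one.

Suppose there are two. Then the terms of $B_n$ from $A$ split into two sequences $S_0,S_1$ whose sums $x_0,x_1$ satisfy $x_0+a(x_1)=0$. Here we are free to place $Z$ in $S_0$ or in $S_1$. If $S_1=x^{[i]}\bdot(-x)^{[j]}\bdot y^{[k]}$, then the equation reads
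\[
(2n-i+j)\,y+k\,(a(y)-y)=0 .
\]
As $2n-i+j\ge0$, it follows from \eqref{eig} that $i=2n$ and $j=0$. Placing $Z$ in $S_0$ shows that it has no term $x$, and placing it in $S_1$ shows that it has no term $-x$. Since $y\ne0$, the sequence $Z$ is empty, and the factorization has length $2$. By factoring the two copies of $W_n$ separately, we see that $2\in\mathsf L(B_n)$.

Suppose there is one further atom $U$, so that $B_n=U\bdot Z$. We have
\[
(nx-2nx+ny)+a(ny)+a^2(nx)=0 .
\]
Hence $B_n$ has an ordering with product $1_G$ that starts with the block $x^{[n]}\bdot(-x)^{[2n]}\bdot y^{[n]}$ and continues with $a,\,y^{[n]},\,a,\,x^{[n]},\,a^{-1},\,a^{-1}$. Deleting a zero-sum subsequence from the first block does not change the product. If $|Z|<n$, we can delete $Z\bdot x\bdot(-x)$, which contradicts the fact that $U$ is an atom. So the factorization has length at least $1+n/\mathsf D(\{x,-x,y\})$, and this Davenport constant is finite by Theorem \ref{3.3}.

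Finally, deleting $(x\bdot(-x))^{[n]}$ shows that $\max\mathsf L(B_n)\ge n+1$. Thus $\mathsf L(B_n)$ has a second element, which tends to infinity with $n$.

\medskip
\noindent\textbf{Case 2:} $N_G(A)/C_G(A)$ has exponent two, or $G$ contains a non-abelian free subgroup.

In the first situation, a group $C_2\times C_2$ acts faithfully on $A\otimes\Q$, so two distinct non-trivial characters occur. Hence there are $a,b\in N_G(A)$ and nonzero $u,w\in A$ with
\[
a(u)=-u,\quad a(w)=w,\quad b(u)=u,\quad b(w)=-w ,
\]
and we put $x=u+w$. Such a configuration exists in the direct product of two infinite dihedral groups. In the second situation, we let $a,b,x\in G$ freely generate a free subgroup, and we map them to such a configuration. Every product-one sequence maps to a product-one sequence, so the necessary conditions derived below hold in both situations.

Put $y_1=ax^{-1}a^{-1}$, $y_2=bxb^{-1}$, and $G_0=\{a^{\pm1},b^{\pm1},x^{\pm1},y_1,y_2\}$. In any group, the sequences
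\begin{gather*}
U_n=a\bdot a^{-1}\bdot x^{[n]}\bdot y_1^{[n]},\qquad V_n=b\bdot b^{-1}\bdot(x^{-1})^{[n]}\bdot y_2^{[n]},\\
W_n=a\bdot a^{-1}\bdot b\bdot b^{-1}\bdot y_1^{[n]}\bdot y_2^{[n]}
\end{gather*}
are product-one. For the last one, use $a^{-1}y_1^na\,b^{-1}y_2^nb=1_G$. Consider a factorization of
\[
B_n=U_n\bdot V_n=W_n\bdot(x\bdot x^{-1})^{[n]}.
\]
Each atom contains both or neither of the terms $a,a^{-1}$, and the same holds for $b,b^{-1}$. Both $y_1$ and $y_2$ are equal to, or map to, $u-w$. So the only atom without these four terms is $x\bdot x^{-1}$.

If one atom contains all four terms, then it is $W_n\bdot(x\bdot x^{-1})^{[i]}$ for some $i$. Hence $i=0$, and the length is $n+1$. Otherwise $B_n=U\bdot V\bdot(x\bdot x^{-1})^{[\ell]}$, where the atom $U$ contains $a\bdot a^{-1}$ and the atom $V$ contains $b\bdot b^{-1}$. Let $U$ contain $k$ of the $2n$ terms $y_1,y_2$. Since $a$ preserves the $w$-coordinate and $b$ preserves the $u$-coordinate, we get
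\[
\mathsf v_x(U)-\mathsf v_{x^{-1}}(U)=k\quad\text{and}\quad\mathsf v_{x^{-1}}(V)-\mathsf v_x(V)=2n-k .
\]
Adding these gives $2n\le2(n-\ell)$, so $\ell=0$. Both types of factorization occur. Therefore $\mathsf L(B_n)=\{2,n+1\}$ and $\Delta(G_0)=\N$.
\end{proof}

\begin{lemma}\label{4.7}
Let $G$ have a torsion-free solvable subgroup $\Gamma$ of finite index. Suppose that $|N_G(A)/C_G(A)|\le2$ for all torsion-free abelian subgroups $A$. Then $G$ has a subgroup $N$ of index at most two with $N'$ finite.
\end{lemma}

\begin{proof}
Let $A$ be a maximal abelian normal subgroup of $\Gamma$ and $C=C_\Gamma(A)$. Assume that $C\ne A$, and let $P/A$ be the last non-trivial term of the derived series of $C/A$. Then $P$ is normal in $\Gamma$ and hence non-abelian, and $P'\subseteq A$ is central in $P$. Choose $a,x\in P$ with $c=axa^{-1}x^{-1}\ne1_G$. The group $\langle x,c\rangle$ is torsion-free abelian and normalized by $a$. Since $a^kxa^{-k}=c^kx$, the element $a$ acts on it with infinite order, a contradiction.

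Thus $A=C$ has index at most two in $\Gamma$, and it contains a normal subgroup $A_0$ of $G$ of finite index. The group $N=C_G(A_0)$ has index at most two in $G$. Its center has finite index, so $N'$ is finite by Schur's theorem (\cite[10.1.4]{Ro}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}.2]
(a) $\Rightarrow$ (b) follows from Theorem \ref{3.3} if $N=G$, and from Proposition \ref{4.4} otherwise. The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are clear. Suppose that (d) holds. By Proposition \ref{4.6}, $G$ has no non-abelian free subgroup and satisfies the hypotheses of Lemma \ref{4.7}. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}.1]
(a) $\Rightarrow$ (b) follows from Theorem \ref{3.3}, and (b) $\Rightarrow$ (c) was recalled in Section \ref{2}. Suppose that (c) holds. Then $\Delta(G_0)$ is finite for all finite $G_0$, so there is a subgroup $N$ as in 2(a). If $N=G$, we are done. Otherwise $G$ is virtually abelian by Lemma \ref{4.3}, and hence $G'$ is finitely generated and virtually abelian. If $G'$ were infinite, it would contain an element of infinite order. By Lemma \ref{4.3}, a non-trivial power of this element would be conjugate to its inverse, and Proposition \ref{4.5} would contradict (c).
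\end{proof}

\begin{remark}\label{4.8}
1. Let $G=\langle\alpha,\tau\colon\tau^2=1,\ \alpha\tau=\tau\alpha^{-1}\rangle$ and $G_0=\{\tau,\alpha^{\pm1},\alpha^{\pm3}\}$. By \cite[Theorem 5.1]{FZ}, $\mathcal B(G_0)$ is a $v$-noetherian G-monoid with nonempty conductor and finite catenary degree. Its complete integral closure is a finitely generated Krull monoid with finite class group. By Proposition \ref{4.5}, all these properties together do not imply the Structure Theorem.

2. The hypothesis of Theorem \ref{4.1} cannot be dropped. In the lamplighter group $C_2\wr\Z$, every subgroup of finite index has infinite commutator subgroup. Yet all monoids over finite subsets are finitely generated, by Theorem \ref{3.3}. We have no classification for all solvable groups, and we do not know whether Theorem \ref{4.1} holds for all finitely generated torsion-free groups.
\end{remark}

\section{On virtually abelian, virtually free, and nilpotent groups}\label{5}

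In this section we ask what can be said about sets of lengths once the Structure Theorem fails. The two results below show that the answer depends on the group.

\begin{theorem}\label{5.1}
Let $G$ be virtually abelian or virtually free, and let $G_0\subseteq G$ be finite. Then there are $d,M\in\N$ such that every $L\in\mathcal L(G_0)$ is a union of at most $M$ arithmetical progressions with difference $d$.
\end{theorem}

\begin{theorem}\label{5.2}
There is a set $G_0$ of ten unitriangular $7\times7$ integer matrices such that
\[
\mathcal L(G_0)=\{L\subseteq\N_{\ge2}\colon L\text{ is finite and nonempty}\}\cup\big\{\{0\},\{1\}\big\}.
\]
\end{theorem}

Kainrath's theorem and its non-abelian extension in \cite[Section 4]{FZ} use infinite sets $G_0$. Gotti \cite{Go} constructed abstract submonoids of $\N_0^2$ with the same system of sets of lengths. The proof of Theorem \ref{5.1} uses classical facts from formal language theory. That of Theorem \ref{5.2} combines two known ideas. One is the encoding of polynomial equations in nilpotent groups, as in work on knapsack problems (\cite{KLZ, MT}), where the order of the factors is prescribed. The other is G\"odel's coding of finite sets by divisibility.

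\begin{proof}[Proof of Theorem \ref{5.1}]
A subset of $\N_0^s$ is \textit{semilinear} if it is a finite union of translates of finitely generated submonoids. These are precisely the sets definable in Presburger arithmetic (\cite{GS}). By Parikh's theorem \cite{Pa}, the vectors of letter counts of the words of a context-free language form a semilinear set.

We first show that $\mathcal B(G_0)\subseteq\N_0^{G_0}$ is semilinear. We may suppose that $G=\langle G_0\rangle$. If $G$ is virtually free, then the words over $G_0$ with product $1_G$ form a context-free language (\cite{MS}), and Parikh's theorem applies. Now let $A\cong\Z^r$ have finite index in $G$, and let $T\ni1_G$ be a right transversal. For $t\in T$ and $g\in G_0$, write $tg=a(t,g)t'$ with $a(t,g)\in A$ and $t'\in T$, and draw an edge from $t$ to $t'$. Words with product $1_G$ correspond to closed walks at $1_G$ along which the $a(t,g)$ sum to zero. The vectors of edge counts of all closed walks at $1_G$ form a semilinear set, by Parikh's theorem. We obtain $\mathcal B(G_0)$ from it by imposing linear equations and applying a linear map.

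Being an atom is a first-order condition, so the set of atoms is semilinear as well. The submonoid generated by a semilinear set is semilinear. Indeed, $b+[P]$ generates $\{0\}\cup(b+[P\cup\{b\}])$, where $[P]$ is the submonoid generated by $P$, and a union generates the sum of the submonoids generated by its parts. Applying this to the pairs $(U,1)$ with $U$ an atom, we see that $\{(B,\ell)\colon\ell\in\mathsf L(B)\}$ is semilinear.

By quantifier elimination in Presburger arithmetic, this set is defined by a Boolean combination of $k$ linear inequalities and of congruences modulo $d$, for some $k,d\in\N$. For fixed $B$, the inequalities cut $\Z$ into at most $k+1$ intervals. On each of them, membership of $\ell$ in $\mathsf L(B)$ depends only on $\ell$ modulo $d$. So we may take $M=d(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5.2}]
Consider the group of pairs of polynomials
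\[
V=(\Z+\Z X+\Z Y+\Z XY)\oplus(\Z+\Z Y)\cong\Z^6,
\]
on which $(\alpha,\beta)\in\Z^2$ acts by the substitution $X\mapsto X+\alpha$, $Y\mapsto Y+\beta$. The group $G=V\rtimes\Z^2$ acts faithfully on $V$ by affine maps. Their linear parts are unitriangular in the monomial basis, so $G$ embeds in the group of unitriangular $7\times7$ integer matrices. We write elements of $G$ as $(p,q;u)$ with $(p,q)\in V$ and $u\in\Z^2$. Let $G_0$ consist of
\begin{align*}
e&=(0,0;(1,0)), & f&=(0,0;(0,1)), & h&=(-2,0;0),\\
e'&=(0,0;(-2,0)), & f'&=(0,-1;(0,-2)), & s^{\pm1}&=(0,\pm Y;0),\\
t_1&=(XY,-Y;0), & t_2&=(-2XY,Y;0), & t_3&=(XY,0;0).
\end{align*}
In an ordered product, the \textit{position} of a factor is the sum of the $\Z^2$-components of the preceding factors. The $V$-component of the product is the sum of the $V$-components of the factors, each translated by its position. Put
\[
E=e^{[2]}\bdot e',\quad F=f^{[2]}\bdot f',\quad R=s\bdot s^{-1},\quad T=t_1\bdot t_2\bdot t_3 .
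\]

\medskip
\noindent\textbf{Claim A.} \textit{For $b,c,n\in\N$, the sequence $B=T\bdot R\bdot E^{[b]}\bdot F^{[c]}\bdot h^{[n]}$ has exactly one factorization for each pair $(\alpha,\beta)\in[1,b]\times[1,c]$ with $\alpha\beta=n$, and no others. Its length is $2+b-\alpha$.}

\begin{proof}[Proof of Claim A]
Let $W$ be a product-one subsequence of $B$. The coefficient of $XY$ in the first component shows that $W$ contains all or none of the $t_i$. The coefficient of $Y$ in the second component then shows that it contains both or neither of $s^{\pm1}$. Since the $\Z^2$-components sum to zero,
\[
W=C\bdot E^{[i]}\bdot F^{[j]}\bdot h^{[k]}\quad\text{with}\quad C\in\{1,\,R,\,T,\,T\bdot R\}.
\]
For $C=1$, such a sequence is product-one if and only if $j=k=0$. For $C=R$, it is product-one if and only if $k=0$, because $f^js\,f^j(f')^js^{-1}=1_G$.

Now let $T$ be a subsequence of $C$. Take an ordering of $W$ with product $1_G$ that starts with $t_1$. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the positions of $t_2$ and $t_3$. The first component gives
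\[
XY-2(X+\alpha)(Y+\beta)+(X+\alpha')(Y+\beta')-2k=0,
\]
which means that $\alpha'=2\alpha$, $\beta'=2\beta$, and $\alpha\beta=k$. Since $|\alpha'|\le2i$ and $|\beta'|\le2j$, we have $|\alpha|\le i$ and $|\beta|\le j$. If $C=T$, then the second component gives $\beta=j$. Conversely, the same computation shows that
\[
t_1\,e^\alpha f^\beta\,t_2\,e^\alpha f^\beta\,t_3\,(e')^\alpha(f')^\beta h^{\alpha\beta}=1_G\quad\text{for all }\alpha,\beta\in\N .
\]
So $U(\alpha,\beta)=T\bdot E^{[\alpha]}\bdot F^{[\beta]}\bdot h^{[\alpha\beta]}$ is product-one.

In a factorization of $B$, the atom $W$ containing $T$ contains all $n$ terms $h$. By the above, there are $\alpha\in[1,i]$ and $\beta\in[1,j]$ with $\alpha\beta=n$ and $W=U(\alpha,\beta)\bdot W'$. Here $W'=E^{[i-\alpha]}$ if $C=T$, and $W'=R\bdot E^{[i-\alpha]}\bdot F^{[j-\beta]}$ otherwise. In both cases $W'$ is product-one, so $W=U(\alpha,\beta)$.

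The same argument applies to a factorization of $U(\alpha,\beta)$. None of the sequences $U(\alpha,\beta)$ with $\alpha\beta=n$ is a proper subsequence of another, so they are all atoms. Finally, the cofactor $R\bdot F^{[c-\beta]}\bdot E^{[b-\alpha]}$ of $U(\alpha,\beta)$ in $B$ has a unique factorization. It consists of the atom $R\bdot F^{[c-\beta]}$ and $b-\alpha$ copies of the atom $E$.
\end{proof}

Let $L\subseteq\N_{\ge2}$ be finite and nonempty. Put $J=L-2$ and $m=\max J$, and choose
\[
b>m+(m+1)^{m+1},\qquad n=\prod_{j\in J}(b-j),\qquad c=\frac{n}{b-m}.
\]
For a divisor $\alpha$ of $n$, the condition $n/\alpha\le c$ means $\alpha\ge b-m$. Hence, by Claim A,
\[
\mathsf L(B)=\{2+i\colon i\in[0,m]\text{ and $b-i$ divides }n\}.
\]
For $i\in[0,m]$, we have $n\equiv\prod_{j\in J}(i-j)\pmod{b-i}$, and this product has absolute value less than $b-i$. So $b-i$ divides $n$ if and only if $i\in J$. Therefore $\mathsf L(B)=L$. The sets $\{0\}$ and $\{1\}$ come from the empty sequence and from atoms, and every other set of lengths is a finite nonempty subset of $\N_{\ge2}$.
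\end{proof}

\end{document}
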